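# The Granger representation for stochastic delay equations: an exact criterion and sharp moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nielsen proved a Granger representation for the Lévy-driven delay equation $dX_t=\eta*X(t)\,dt+dZ_t$, assuming that $\eta$ has an exponential moment and $Z$ has finite variance. Assuming only first moments of $\eta$ and $Z$, we give a necessary and sufficient condition for the representation. We then extend the representation to every order of integration $d$ and to noise with a moment of any order $p\in(0,2]$. A moment of $\eta$ of order $2d-1+1/p$ suffices, and this exponent is optimal for every $d$ and $p$. In Nielsen's setting it equals $3/2$.

## 1. Setting and previous results

Let $\eta$ be an $n\times n$ matrix of finite signed measures on $[0,\infty)$, and let $(Z_t)_{t\in\mathbb R}$ be an $n$-dimensional Lévy process with $Z_0=0$. We study
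$$X_t-X_s=\int_s^t\eta*X(u)\,du+Z_t-Z_s\quad\text{a.s. for each }s<t,\tag{1}$$
where $\eta*X(u)=\int\eta(dv)X_{u-v}$. Processes are measurable and are identified up to modification.

We say that $\eta$ has a moment of order $q$ if $\int t^q|\eta|(dt)<\infty$. **Throughout, $\eta$ has a first moment.** This is needed for (1) to make sense for all integrable processes with stationary increments, as linear functions $X_t=tx$ show.

An *SI solution* is a solution with $E|X_t|<\infty$ such that $(X,Z)$ has stationary increments. It is *causal* if, for each $s$, the increments of $X$ before $s$ are independent of the increments of $Z$ after $s$. The noise is *full* if $\gamma^TZ_1$ is non-constant for every $\gamma\ne0$.

Write $\hat\mu(z)=\int e^{-zt}\mu(dt)$, and put
$$h(z)=zI-\hat\eta(z),\qquad \Pi=\eta([0,\infty)),\qquad M=I+\int t\,\eta(dt).$$
Let the columns of $\alpha_\perp$ and $\beta_\perp$ be bases of $\ker\Pi^T$ and $\ker\Pi$. We use three conditions.

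- **(S₀)** $\det h(iy)\ne0$ for all real $y\ne0$.
- **(S)** $\det h(z)\ne0$ for all $z\ne0$ with $\operatorname{Re}z\ge0$.
- **(J)** $\alpha_\perp^TM\beta_\perp$ is invertible (Johansen's condition).

Under (J), set $C_0=\beta_\perp(\alpha_\perp^TM\beta_\perp)^{-1}\alpha_\perp^T$. If $\Pi$ is invertible, (J) is vacuous and $C_0=0$.

The best result I know for non-stationary solutions of (1) is the following.

**Theorem (Nielsen [12, Theorem 1.2]).** *Suppose that $\int e^{\delta t}|\eta|(dt)<\infty$ for some $\delta>0$, that $E|Z_1|^2<\infty$, and that (S) and (J) hold. Then the square integrable SI solutions are the processes*
$$X_t=\xi+C_0Z_t+\int_{-\infty}^tC(t-u)\,dZ_u,$$
*where $\xi$ is square integrable, $\Pi\xi=0$, and $\hat C(z)=h(z)^{-1}-C_0/z$.*

There are several related results.

- For invertible $\Pi$, Basse-O'Connor, Nielsen, Pedersen and Rohde [2] obtain a unique stationary solution under (S₀), for integrable noise and $\eta$ with a second moment. They point out that noise without a mean had not been treated in this framework. For stationary scalar equations with bounded delay, see Gushchin and Küchler [6].
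- Fasen-Hartmann and Scholz [3] treat cointegration in finite-dimensional state-space models.
- In discrete time, Johansen's theorem [8] has been extended to all orders of integration [4, 7], using analyticity at the unit root.
- Resolvents of deterministic Volterra equations with roots on the imaginary axis are studied by Jordan, Staffans and Wheeler [9] and by Krisztin and Terjéki [10].

I use the standard technique of [9, 10] of dividing out a root in a weighted Wiener algebra. I also use the Beveridge–Nelson tail-sum device, as in Phillips and Solo [13], whose $\frac12$-summability condition on moving-average coefficients is a relative of the exponent $3/2$ below.

## 2. New results

Suppose that $E|Z_1|<\infty$. Let $m=EZ_1$ and $L_t=Z_t-mt$, and let $\Sigma$ and $\nu$ be the Gaussian covariance and the Lévy measure of $Z$. For a matrix $A$ with $n$ columns and for $t\ge0$, define
$$\Phi(A)=\operatorname{tr}(A\Sigma A^T)+\int\min(|Ax|^2,|Ax|)\,\nu(dx),\qquad R(t)=\int(v-t)_+\,\eta(dv).$$

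**Theorem 1 (exact criterion).** *Let $Z$ be full with finite mean. The following are equivalent.*

*(a) There are a causal SI solution $X$ and a matrix $A$ with $\sup_{t\ge0}E|X_t-AZ_t|<\infty$.*

*(b) Conditions (S) and (J) hold, and*
$$\int_0^\infty\Phi\big(C_0R(t)C_0\big)\,dt<\infty.\tag{T}$$

*If (b) holds, whether or not $Z$ is full, the SI solutions are exactly*
$$X_t=\xi+C_0Z_t+\int_{-\infty}^tC(t-u)\,dL_u,\qquad E|\xi|<\infty,\quad \Pi\xi=(MC_0-I)m.\tag{2}$$
*Here $\hat C(z)=h(z)^{-1}-C_0/z$ for $\operatorname{Re}z>0$, and the integral converges in $L^1$.*

For full noise with finite variance, $\Phi(A)\asymp|A|^2$ on bounded sets, so (T) says that
$$\alpha_\perp^TR\,\beta_\perp\in L^2(0,\infty).$$
For full $\alpha$-stable noise with $1<\alpha<2$, the same holds with $L^\alpha$ in place of $L^2$. Thus only the block $\alpha_\perp^T\eta\beta_\perp$ needs any decay beyond a first moment.

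Theorem 1 contains Nielsen's theorem. Under his assumptions (T) holds, and $C\in L^1$ by Lemma 4 below. Letting $z\to0$ in $h(z)(C_0/z+\hat C(z))=I$ gives $\Pi\hat C(0)=MC_0-I$. So (2) is his formula, with initial vector $\xi-\hat C(0)m$.

The next theorem describes what remains true without (T).

**Theorem 2 (existence and the cointegration space).** *Let $Z$ have finite mean.*

*(i) Under (S₀) and (J), an SI solution exists. It is unique up to adding an integrable random vector in $\ker\Pi$. This holds for every integrable noise with stationary increments.*

*(ii) Suppose in addition that $Z$ is a full Lévy process. Then the solution is causal if and only if (S) holds. The process $\gamma^TX$ is stationary if $\gamma^T$ is in the row space of $\Pi$, and is not tight otherwise.*

*(iii) Conversely, if $Z$ is a full Lévy process and an SI solution exists, then (S₀) holds. If also $\eta$ has a moment of order $3/2$, then (J) holds. The exponent $3/2$ cannot be lowered, even for causal solutions.*

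Minkowski's inequality gives $\|R\|_{L^2}\le\int v^{3/2}|\eta|(dv)$. Hence:

**Corollary.** *Let $Z$ be full with finite variance, and let $\eta$ have a moment of order $3/2$. A causal SI solution exists if and only if (S) and (J) hold. In that case the SI solutions are given by (2).*

Finally, we drop both (J) and the finite mean. For an integer $d\ge1$, consider the condition

- **(P$_d$)** $|h(iy)^{-1}|=O(|y|^{-d})$ as $y\to0$.

Condition (J) implies (P$_1$), by Lemma 4. If $\eta$ has an exponential moment, $h^{-1}$ is meromorphic near $0$, so (P$_d$) always holds for some $d$.

Say that a process $X$ has *order* $s\ge0$ if there is a random variable $W>0$ with
$$\sup_t\,(1+|t|)^{-s}E[W|X_t|]<\infty.$$
This covers growth like $|t|^s$ either in mean or almost surely. Put $X^{[0]}=X$ and $X^{[k+1]}_t=\int_0^tX^{[k]}_u\,du$.

**Theorem 3 (all orders of integration).** *Let $d\ge1$, $0<p\le2$, and*
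$$q=2d-1+1/p.$$
*Suppose that $E|Z_1|^p<\infty$, that $\eta$ has a moment of order $q$, and that (S) and (P$_d$) hold. If $p<1$, take $m=0$ and $L=Z$.*

*Then there are unique matrices $C_0,\dots,C_{d-1}$ and a unique continuous function $C$ on $[0,\infty)$, tending to $0$, such that*
$$h(z)^{-1}=\sum_{k=0}^{d-1}C_kz^{-k-1}+\hat C(z),\qquad\operatorname{Re}z>0.\tag{3}$$
*The solutions of (1) of order $q$ are exactly*
$$X_t=\xi(t)+\sum_{k=0}^{d-1}C_kL^{[k]}_t+\int_{-\infty}^tC(t-u)\,dL_u,\tag{4}$$
*where $\xi$ is a random polynomial of degree at most $d$ solving $\xi'=\eta*\xi+m$. Such polynomials exist. The integral converges in probability and is stationary.*

*The exponent is optimal. For every $d$, $p$ and $q'<q$, there is a scalar equation satisfying the hypotheses with $q'$ in place of $q$, for which (3) holds but the integral in (4) diverges. If $d=1$ and $p\ge1$, statement (a) of Theorem 1 also fails for this equation.*

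## 3. Tools

The letter $c$ denotes a positive constant that may change from line to line. Functions on $[0,\infty)$ are extended by zero and identified with the measures having them as densities.

### 3.1. Measures

Let $\mathcal M_s$ be the convolution algebra of matrix measures on $\mathbb R$ with $\int(1+|t|)^s|\mu|(dt)<\infty$. Let $\mathcal A_s$ be the set of transforms $I+\hat k$, where $k\in\mathcal M_s$ is a function. A superscript $+$ indicates support in $[0,\infty)$.

We use the classical **Wiener–Gelfand lemma** [5, Sections 2.4 and 4.4], valid for $s\ge0$:

- If $F\in\mathcal A_s$ is invertible at every point of $i\mathbb R$, then $F^{-1}\in\mathcal A_s$.
- If $F\in\mathcal A_s^+$ is invertible at every point of $\operatorname{Re}z\ge0$, then $F^{-1}\in\mathcal A_s^+$.

For $\mu\in\mathcal M_0^+$, let $\tau\mu(t)=-\mu((t,\infty))$, $t\ge0$. By Fubini's theorem, $\tau$ maps $\mathcal M^+_{s+1}$ into $\mathcal M_s^+$, and
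$$\hat\mu(z)=\hat\mu(0)+z\,\widehat{\tau\mu}(z).\tag{5}$$
This holds for $\operatorname{Re}z>0$, and also on $i\mathbb R$ if $\mu\in\mathcal M_1^+$. Put $\pi=\tau\eta\in L^1$. Then $R=\tau\pi$, and
$$h=z(I-\hat\pi)-\Pi,\qquad M=I-\hat\pi(0),\qquad I-\hat\pi=M-z\hat R.\tag{6}$$

### 3.2. Processes

Processes of order $s$ form a vector space. By Fubini's theorem under the measure $W\,dP$, the algebra $\mathcal M_s$ acts associatively on this space by convolution.

If $X$ has order $s$, then $X^{[1]}$ has order $s+1$. Since $X^{[1]}_{t-v}=X^{[1]}_t-\int_0^vX_{t-w}\,dw$, we have
$$\mu*X^{[1]}=\hat\mu(0)X^{[1]}+\tau\mu*X,\qquad\mu\in\mathcal M^+_{s+1}.\tag{7}$$
In particular, with $\varepsilon(t)=e^{-t}1_{t\ge0}$,
$$(\delta_0-\varepsilon)*X^{[1]}=\varepsilon*X.\tag{8}$$

Write $\Delta_bX_t=X_t-X_{t-b}$ and $\omega_b=(\delta_0-\delta_b)I-1_{(0,b]}*\eta$. Equation (1) says that
$$\omega_b*X=\Delta_bZ\ \text{ for all }b>0,\qquad\text{where }\ \hat\omega_b(z)=\frac{1-e^{-bz}}z\,h(z).\tag{9}$$

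An integrable process $X$ with stationary increments is $L^1$-continuous and satisfies $E|X_t|\le c(1+|t|)$ [1, Corollary A.3]. So it has order $1$. Convolutions of its increments with finite measures are jointly stationary with those increments, by approximation with Riemann sums in $L^1$.

Applying (7) to $\Delta_{t-s}X$, which has order $0$, gives Nielsen's error correction form under a first moment:
$$\int_s^t\eta*X(u)\,du=\Pi\int_s^tX_u\,du+\int_0^\infty\pi(v)(X_{t-v}-X_{s-v})\,dv.\tag{10}$$
For an SI solution, (1) and (10) show that $b^{-1}\Pi\int_t^{t+b}X_u\,du$ is stationary in $t$. Letting $b\downarrow0$, as in [12], we find that **$\Pi X$ is stationary for every SI solution**.

### 3.3. Lévy integrals

Assume $E|Z_1|<\infty$. The function $\Phi$ is continuous, and $\Phi(BA)\le\max(|B|,|B|^2)\Phi(A)$. If $Z$ is full, then $\Phi(A)=0$ only for $A=0$.

Let $\mathcal I$ be the class of essentially bounded matrix functions $A$ with $\varphi(A):=\int\Phi(A(u))\,du<\infty$. It contains $L^1\cap L^\infty$. For $A\in\mathcal I$, the integral $\int A\,dL$ exists in $L^1$, and
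$$c^{-1}\min\big(\varphi(A),\sqrt{\varphi(A)}\big)\le E\Big|\int A\,dL\Big|\le c\max\big(\varphi(A),\sqrt{\varphi(A)}\big).\tag{11}$$

This follows from a theorem of Marcus and Rosiński [11]: if $U$ is a centered infinitely divisible vector with Lévy measure $\nu_U\ne0$ and no Gaussian part, then $E|U|$ is within absolute constant factors of the solution $l$ of
$$\int\min(|x/l|^2,|x/l|)\,\nu_U(dx)=1.$$
Apply this to the jump part of $\int A\,dL$ for compactly supported $A$, add the independent Gaussian part, and pass to the limit.

**The class $\mathcal I$ is a vector space, closed under left convolution by $\mathcal M_0$.** To see this, replace $\min(r^2,r)$ in the definition of $\Phi$ by the function equal to $r^2$ on $[0,1]$ and to $2r-1$ on $[1,\infty)$. This changes $\Phi$ by a factor of at most $2$ and makes it convex, so $\mathcal I$ is a vector space. Write $\mu(dv)=B(v)\rho(dv)$, with $B$ bounded and $\rho$ a probability measure. Jensen's inequality gives
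$$\Phi(\mu*A(t))\le c\int\Phi(A(t-v))\,\rho(dv).$$
Integrating over $t$ proves the claim.

## 4. Three lemmas

Let $P$ be the orthogonal projection onto $\ker\Pi$. Under (J), the matrix $MP-\Pi$ is invertible. Indeed, $(MP-\Pi)x=0$ implies $\alpha_\perp^TMPx=0$. Hence $Px=0$, then $\Pi x=0$, and so $x=0$.

Put $B=(MP-\Pi)^{-1}$. The matrix $PB$ has range $\ker\Pi$ and satisfies $\alpha_\perp^TMPB=\alpha_\perp^T$, so $PB=C_0$. We therefore have
$$MC_0-\Pi B=I,\qquad\Pi C_0=C_0\Pi=0,\qquad C_0MC_0=C_0.\tag{12}$$

**Lemma 4 (factorization).** *Let $\eta$ have a moment of order $q\ge d$, and assume (S₀) and (P$_d$). There are a real matrix polynomial $Q$ of degree $d$ and a function $F_d\in\mathcal A^+_{q-d}$, invertible on $i\mathbb R$, with*
$$h(z)Q(z)=z^d(z+1)F_d(z).\tag{13}$$
*The function $G(z)=z^d(z+1)^{1-d}h(z)^{-1}$ belongs to $\mathcal A_{q-d}$, and to $\mathcal A^+_{q-d}$ under (S). We write $G=\hat g$.*

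*Condition (J) implies (P$_1$), and for $d=1$ it gives $G(0)=C_0$.*

*Proof.* Start from
$$F_0=\frac h{z+1}=I-\frac{I+\hat\eta}{z+1}\in\mathcal A_q^+.$$
Given $F_j\in\mathcal A^+_{q-j}$ with $j<d$, let $P_j$ be the orthogonal projection onto $\ker F_j(0)$, and set
$$F_{j+1}(z)=F_j(z)(I+P_j/z)=F_j(z)+\frac{F_j(z)-F_j(0)}zP_j.$$
By (5), $F_{j+1}\in\mathcal A^+_{q-j-1}$. At points $z\ne0$ of the closed right half-plane where $h(z)$ is invertible,
$$F_{j+1}^{-1}=\frac z{z+1}P_jF_j^{-1}+(I-P_j)F_j^{-1}.$$

We claim that $F_j(iy)^{-1}=O(|y|^{j-d})$ as $y\to0$. For $j=0$ this is (P$_d$). If it holds for some $j<d$, then
$$F_j(0)F_j(iy)^{-1}=I-(F_j(iy)-F_j(0))F_j(iy)^{-1}=O(|y|^{j+1-d}).$$
Since $I-P_j$ is a constant matrix times $F_j(0)$, the claim follows for $j+1$.

Thus $F_d(iy)^{-1}$ is bounded near $0$, and $F_d(0)$ is invertible by continuity. Equation (13) holds with $Q=(zI+P_0)\cdots(zI+P_{d-1})$. Moreover
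$$G=(z+1)^{-d}QF_d^{-1},$$
and each factor $(zI+P_j)/(z+1)$ lies in every $\mathcal A_s^+$. The assertions on $G$ now follow from the Wiener–Gelfand lemma.

The construction of $F_1$ needs only a first moment, and gives $P_0=P$ and $F_1(0)=MP-\Pi$. Under (J) this matrix is invertible. So (13) gives (P$_1$), and $G(0)=PB=C_0$. ∎

**Lemma 5 (polynomial solutions and uniqueness).** *Assume the hypotheses of Lemma 4. For each $m\in\mathbb R^n$, the equation $\xi'=\eta*\xi+m$ has a polynomial solution of degree at most $d$. Every solution $D$ of order $q$ of (1) with $Z=0$ is a random polynomial of degree less than $d$.*

*Proof.* Associate to $x(z)=\sum_{j=0}^dx_jz^j$ the polynomial $\xi(t)=\sum_jx_jt^{d-j}/(d-j)!$. This is the coefficient of $z^d$ in $e^{zt}x(z)$. Likewise, $\xi'(t)-\eta*\xi(t)$ is the coefficient of $z^d$ in the Taylor expansion of $e^{zt}h(z)x(z)$ along $i\mathbb R$. Hence
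$$\xi'=\eta*\xi+m\iff h(z)x(z)=mz^d+o(|z|^d).$$
By (13), $x=QF_d(0)^{-1}m$ gives a solution.

If $m=0$, condition (P$_d$) forces $x_0=0$. So the homogeneous equation has no polynomial solution of degree exactly $d$. By differentiation, it has none with degree in $[d,q]$.

It remains to show that $D$ is a polynomial of degree at most $q$. Take the continuous modification $D=D_0+(\eta*D)^{[1]}$. Its paths are a.s. tempered distributions, because $\int|D_t|(1+|t|)^{-q-2}dt<\infty$ a.s. By (8), $f_0*D=0$, where $f_0$ is the measure with transform $F_0$.

Let $\psi$ be a scalar Schwartz function whose Fourier transform has compact support avoiding $0$. Choose a smooth, compactly supported function $\chi\ge0$ on $i\mathbb R$ with $\chi(0)>0$ and $\chi\hat\psi=0$. Then $F_0^*F_0+\chi I$ belongs to $\mathcal A_q$ and is everywhere positive definite. Therefore
$$\hat\rho=\hat\psi\,(F_0^*F_0+\chi I)^{-1}F_0^*$$
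defines $\rho\in\mathcal M_q$, and $\rho*f_0=\psi I$. It follows that $\psi*D=\rho*f_0*D=0$. By continuity, this holds a.s. for all $t$ simultaneously.

Use countably many $\psi$ whose transforms have no common zero except $0$. Almost surely, the Fourier transform of $D$ is then supported in $\{0\}$, so $D$ is a polynomial. Fatou's lemma applied to $W|D_t|/t^q$ shows that its degree is at most $q$. ∎

The next lemma is the key to (T). Up to an integrable error, the Granger kernel and $C_0RC_0$ are obtained from each other by convolution with finite measures.

**Lemma 6 (comparison of kernels).** *Assume (S) and (J), and take $d=1$. Put $C=\tau g$ and $K=C_0RC_0$. There is $w\in L^1\cap L^\infty$ such that, almost everywhere,*
$$C=g*(MK)+w,\qquad K=C_0(\delta_0I-\pi)*(C-w).$$
*Consequently $C\in\mathcal I$ if and only if $K\in\mathcal I$.*

*Proof.* We work in $\operatorname{Re}z>0$. Since $G\in\mathcal A_0^+$, there is $\ell\in L^1$ with $\hat\ell=G(I-\hat\pi)-I$. By (6), the identity $Gh=zI$ reads $G\Pi=z\hat\ell$.

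Multiply this on the right by $C_0$, and separately by $B$. Using (6) and (12), we obtain
$$GMC_0-C_0=zG\hat RC_0,\qquad G=GMC_0-z\hat\ell B.$$
Together these give
$$\hat C=\frac{G-C_0}z=G\hat RC_0-\hat\ell B.$$
Substituting the second identity for $G$ once more,
$$\hat C=GM\hat K-\hat\ell B\,(I+z\hat RC_0).$$
Since $z\hat R=\hat\pi-\hat\pi(0)$, the difference $\hat C-GM\hat K$ is the transform of some $w\in L^1$. This $w$ is bounded because $C$ and $K$ are.

Finally, $C_0\Pi=0$ gives $C_0(I-\hat\pi)G=C_0hG/z=C_0$. Hence
$$C_0(I-\hat\pi)(\hat C-\hat w)=C_0M\hat K=\hat K.$$
The last assertion follows from the closure properties of $\mathcal I$. ∎

## 5. Proof of Theorem 2

### Part (i)

Take $g\in\mathcal M_0$ from Lemma 4 with $d=q=1$, and define
$$X^0_t=\int g(dv)(Z_{t-v}-Z_{-v}),\qquad N_t=X_t^0-\int_0^t\eta*X^0(u)\,du-Z_t.$$
The pair $(X^0,Z)$ is integrable and has stationary increments, and $\Delta_aX^0=g*\Delta_aZ$. By (9), $\omega_b*g=(\delta_0-\delta_b)I$. Thus for $a,b>0$,
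$$\Delta_a\Delta_bN=\omega_b*g*\Delta_aZ-\Delta_b\Delta_aZ=0.$$
Since $N$ is $L^1$-continuous and $N_0=0$, we get $N_t=tN_1$.

By (6), $\alpha_\perp^T(I-\hat\pi)G=\alpha_\perp^T$. So (10) gives
$$\alpha_\perp^TN_1=\alpha_\perp^T\big[(\delta_0I-\pi)*g*\Delta_1Z-\Delta_1Z\big](1)=0.$$
Hence $N_1=\Pi\zeta$ for an integrable $\zeta$, and $X^0+\zeta$ is an SI solution.

By Lemma 5, two SI solutions differ by a time-independent vector, which lies in $\ker\Pi$ by (1). Conversely, adding an integrable vector in $\ker\Pi$ preserves SI solutions. The Lévy property was not used.

### Part (ii)

Put $\Gamma(t)=g((-\infty,t])$, so that $\Gamma(-\infty)=0$ and $\Gamma(\infty)=C_0$. The map $A\mapsto\int A\,dL$ is bounded from $L^1\cap L^2$ to $L^1(P)$, as one sees by separating small and large jumps. It therefore commutes with Bochner integrals. By part (i), every SI solution satisfies
$$X_t-X_s=C_0m(t-s)+\int_{\mathbb R}[\Gamma(t-u)-\Gamma(s-u)]\,dL_u.\tag{14}$$
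This formula does not require $Z$ to be full.

Under (S), $\Gamma$ vanishes on $(-\infty,0)$, so $X$ is causal.

Conversely, suppose that $X$ is causal. Conditioning $X_0-X_{-1}$ on $(Z_u)_{u\ge0}$ gives
$$\int_0^\infty[\Gamma(-u)-\Gamma(-1-u)]\,dL_u=0.$$
By fullness and (11), the integrand vanishes a.e. Since $\Gamma$ is continuous on $(-\infty,0)$ and $\Gamma(-\infty)=0$, it vanishes there. So $g$ is supported in $[0,\infty)$.

The identity $g*f_0=(\delta_0-\varepsilon)I$ holds because the Fourier transforms agree. Taking Laplace transforms now gives $G(z)h(z)=zI$ for $\operatorname{Re}z\ge0$. This proves (S).

We already know that $\Pi X$ is stationary. If $\gamma^T$ is not in the row space of $\Pi$, then $\gamma^TC_0\ne0$, since $C_0$ has range $\ker\Pi$. For row vectors $x$, let $\Psi(x)=-\log|Ee^{ixZ_1}|$. This function is continuous and nonnegative. By fullness, $\Psi(r\gamma^TC_0)>0$ for all small real $r\ne0$.

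As $T\to\infty$, we have $\Gamma(T-u)-\Gamma(-u)\to C_0$ uniformly for $u\in[T/3,2T/3]$. By (14), for these $r$,
$$\big|Ee^{ir\gamma^T(X_T-X_0)}\big|\le\exp\Big(-\int_{T/3}^{2T/3}\Psi\big(r\gamma^T[\Gamma(T-u)-\Gamma(-u)]\big)\,du\Big)\to0.$$
Hence $\gamma^TX$ is not tight.

### Part (iii)

Let $X$ be an SI solution.

**Necessity of (S₀).** Suppose that $a^*h(iy)=0$, where $y\ne0$ and $0\ne a\in\mathbb C^n$. Choose $b>0$ with $e^{-iyb}\ne1$. The process $U=\Delta_bX$ is stationary and integrable. It satisfies $dU=\eta*U\,dt+d\Delta_bL$, so it has a càdlàg modification.

Put $S(s,t)=\int_s^te^{-iyu}U_u\,du$. Integration by parts and the identity $iy\,a^*=a^*\hat\eta(iy)$ give
$$\int_0^Te^{-iyt}a^*\,d\Delta_bL_t=\big[e^{-iyt}a^*U_t\big]_0^T+a^*\int e^{-iyv}\eta(dv)\,\big[S(T-v,T)-S(-v,0)\big].$$
The last bracket has mean norm at most $2vE|U_0|$. So the right side is bounded in $L^1$, uniformly in $T$.

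The left side differs from $(1-e^{-iyb})\int_0^Te^{-iyt}a^*\,dL_t$ by a term bounded in $L^1$. But $\operatorname{Re}(e^{-iyt}a^*)$ is a nonzero periodic function. By fullness and (11), the last integral is unbounded in $L^1$, a contradiction.

**Necessity of (J).** If (J) fails, there are real vectors $a\ne0$ and $a_1$ with $a^T\Pi=0$ and $a^TM=a_1^T\Pi$. Write
$$\Theta_{T,v}(X)=X_T-X_0-X_{T-v}+X_{-v}.$$
Equations (1), (6) and (10) give
$$a^TZ_T=a_1^T\Pi(X_T-X_0)+a^T\int_0^\infty\pi(v)\,\Theta_{T,v}(X)\,dv.\tag{15}$$
The first term on the right is bounded in $L^1$, because $\Pi X$ is stationary. Pairing the four terms of $\Theta$ in two ways gives $E|\Theta_{T,v}(X)|\le c\min(1+v,1+T)$.

If $\eta$ has a moment of order $3/2$, then $\int|\pi(v)|\sqrt{1+v}\,dv<\infty$. Dominated convergence yields $E|a^TZ_T|=o(\sqrt T)$. On the other hand, fullness and (11) give $2E|a^TZ_T|\ge E|a^TL_T|\ge c\sqrt T$ for large $T$. This is a contradiction.

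**Optimality of $3/2$.** Let $n=1$, let $Z$ be Brownian motion, and fix $0<\theta<1/2$. Take
$$\pi(t)=\theta(1+t)^{-1-\theta},\qquad\eta=\theta\delta_0+\pi'(t)\,dt.$$
Then $\eta$ has all moments of order less than $1+\theta$. Also $\Pi=M=0$, so (J) fails.

For $z=x+iy$ with $x\ge0$,
$$\operatorname{Re}(1-\hat\pi(z))\ge\tfrac12\int(1-\cos yt)\,\pi(t)\,dt\ge c\min(|y|,1)^\theta.$$
For $|y|\le1$, the last bound follows by integrating over $2\le|y|t\le4$. For $|y|\ge1$, it follows from positivity, continuity and the Riemann–Lebesgue lemma.

Since $h=z(1-\hat\pi)$ and $2\theta<1$, the function $(1-e^{-bz})/h(z)$ lies in the Hardy space $H^2$ of the right half-plane. By the Paley–Wiener theorem, it equals $\hat k_b$ for a real $k_b\in L^2(0,\infty)$. Define
$$X_0=0,\qquad X_t-X_s=\int_{-\infty}^tk_{t-s}(t-u)\,dZ_u.$$
Under the transform $\int e^{iyu}(\cdot)\,du$, the integrand becomes $(e^{iyt}-e^{iys})/h(iy)$. So the definition is consistent and $X$ is $L^2$-continuous. Clearly $X$ is causal and $(X,Z)$ has stationary increments.

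Multiplying this transform by $1-\hat\pi(iy)$ gives the transform of $1_{(s,t]}$. By (10), $X$ solves (1). Letting $\theta\uparrow1/2$ proves optimality. ∎

## 6. Proof of Theorem 1

**(b) implies (2) and (a).** By Theorem 2(i), an SI solution $X$ exists. It satisfies (14) with $\Gamma=C_01_{[0,\infty)}+C$, where $C=\tau g$. By (5), $\hat C=h^{-1}-C_0/z$. By Lemma 6 and (T), $C\in\mathcal I$.

Hence $Y_t=\int_{-\infty}^tC(t-u)\,dL_u$ is a centered, integrable, stationary process. Formula (14) becomes $X_t=\xi+C_0Z_t+Y_t$, with $\xi=X_0-Y_0$. This proves (a).

To find $\Pi\xi$, use (1), (10) and $\Pi C_0=0$:
$$\Pi\xi+\frac1T\int_0^T\Pi Y_u\,du=\frac1T\Big[X_T-X_0-\int_0^\infty\pi(v)(X_{T-v}-X_{-v})\,dv-Z_T\Big].$$
Truncating $C$ approximates $Y$ in $L^1$, uniformly in time, by centered stationary processes with finite range of dependence. So the average on the left tends to $0$ in $L^1$.

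Also $(X_{T-v}-X_{-v})/T\to C_0m$ in $L^1$, uniformly in $v$. The right side therefore tends to $(MC_0-I)m$. Thus every SI solution has the form (2). By Theorem 2(i), every $\xi$ allowed in (2) occurs.

**(a) implies (b).** Theorem 2(iii) gives (S₀).

Suppose that (J) fails, so that (15) holds. The process $X-AZ$ has stationary increments, so by (a) all its increments are uniformly bounded in $L^1$. Hence
$$\sup_{T\ge0}E\Big|a^TZ_T-a^T\int_0^\infty\pi(v)A\,\Theta_{T,v}(Z)\,dv\Big|<\infty.\tag{16}$$
Write $Z=Z'+Z''$, where $Z''$ is the compensated sum of the jumps exceeding a fixed size. The two parts are independent, $Z''$ is centered, and $Z'$ has finite variance. Choose the size so large that $a^TZ'_1$ is non-constant.

Conditioning on $Z'$ shows that (16) also holds with $Z'$ in place of $Z$. The drift cancels in $\Theta$, so $E|\Theta_{T,v}(Z')|\le c\sqrt{\min(v,T)}$. Since $\pi\in L^1$, dominated convergence gives $E|a^TZ'_T|=o(\sqrt T)$. This contradicts the central limit theorem, so (J) holds.

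Theorem 2(ii) now gives (S). By (14), the centered version of $X_T-X_0-AZ_T$ is an integral against $dL$ whose integrand on $(0,T]$ is $\Gamma(T-u)-A$. So (a) and (11) imply
$$\int_0^\infty\Phi(\Gamma(u)-A)\,du<\infty.$$
Since $\Gamma(u)\to C_0$ and $\Phi$ is continuous, $\Phi(C_0-A)=0$. Fullness gives $A=C_0$. Thus $C\in\mathcal I$, and Lemma 6 gives (T). ∎

## 7. Proof of Theorem 3

**Step 1: $L$ has order $1/p$.** For $1\le p\le2$, the von Bahr–Esseen inequality for sums of independent centered variables gives $E|L_t|^p\le c(1+|t|)$. So we may take $W=1$.

For $p<1$, the assumption $E|Z_1|^p<\infty$ implies $E\sup_{0\le t\le1}|Z_t|^p<\infty$ [14, Theorem 25.18]. Subadditivity of $x^p$ and the strong law of large numbers show that
$$H=\sup_t|Z_t|(1+|t|)^{-1/p}<\infty\quad\text{a.s.}$$
Take $W=1/(1+H)$.

**Step 2: a particular solution.** Put $\kappa=q-d=d-1+1/p$. Lemma 4 gives $g\in\mathcal M^+_\kappa$. The process
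$$V=\sum_{j=0}^{d-1}\binom{d-1}jL^{[j]}$$
has order $\kappa$, so $g*V$ is defined and has order $\kappa$.

The process $V$ arises from $L$ by applying $Y\mapsto Y+Y^{[1]}$ a total of $d-1$ times. By (8), convolution with $\delta_0-\varepsilon$ undoes this map. Since
$$\hat\omega_bG=(1-e^{-bz})\Big(\frac z{z+1}\Big)^{d-1},$$
we get $\omega_b*g*V=\Delta_bL$. Thus $g*V$ solves (1) with noise $L$.

By Lemma 5, the solutions of order $q$ with noise $Z$ are exactly $\xi(\cdot)+g*V$, with $\xi$ as in the theorem. That lemma also shows that such $\xi$ exist.

**Step 3: expansion.** Let $g_i=\widehat{\tau^ig}(0)$. Iterating (5) and (7) gives, for $j\le d-1$,
$$z^{-j}G=\sum_{i<j}g_iz^{i-j}+\widehat{\tau^jg},\qquad g*L^{[j]}=\sum_{i<j}g_iL^{[j-i]}+\tau^jg*L.$$
Sum these with weights $\binom{d-1}j$, and use $zh^{-1}=(1+1/z)^{d-1}G$. We obtain matrices $C_1,\dots,C_{d-1}$ with
$$zh^{-1}=\sum_{k=1}^{d-1}C_kz^{-k}+\hat\lambda,\qquad g*V=\sum_{k=1}^{d-1}C_kL^{[k]}+\lambda*L,$$
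where $\lambda=\sum_j\binom{d-1}j\tau^jg\in\mathcal M^+_{1/p}$. Set
$$C_0=\hat\lambda(0),\qquad C=\tau\lambda=\sum_{j=0}^{d-1}\binom{d-1}j\tau^{j+1}g.\tag{17}$$
The measure $\lambda$ has a density on $(0,\infty)$, so $C$ is absolutely continuous on $[0,\infty)$ and tends to $0$. Equation (3) follows from (5). The expansion is unique because the Laplace transform is injective and no nonzero polynomial tends to $0$.

Integration by parts gives
$$\int_{t-N}^tC(t-u)\,dL_u=\int\lambda(dv)\,(L_{t-\min(v,N)}-L_t).$$
Let $Y_t=\lambda*L(t)-C_0L_t$. The difference between $Y_t$ and this expression has $W$-weighted mean norm at most
$$c_t\int_{(N,\infty)}(1+v)^{1/p}|\lambda|(dv),$$
which tends to $0$ as $N\to\infty$. So the integrals converge in probability to $Y_t$. The truncated integrals are stationary in $t$, hence so is $Y$. This proves (4).

**Step 4: optimality.** If $p=2$, let $\alpha=2$. If $p<2$, choose $\alpha\in(p,2)$ with $2d-1+1/\alpha>q'$. Let $Z$ be a scalar symmetric $\alpha$-stable process, so that $E|Z_1|^p<\infty$ and $L=Z$. Put
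$$\theta=d-1+1/\alpha,\qquad k(t)=\tfrac\theta2(1+t)^{-1-\theta},\qquad h(z)=z^d(z+1)^{1-d}(1-\hat k(z)).$$

We first check that $h$ comes from a delay measure. Integration by parts shows that $z^d\hat k$ is the transform of the derivative $k^{(d)}$, plus a polynomial of degree at most $d-1$. Hence $z-h(z)$ is the sum of $(z+1)^{1-d}\widehat{k^{(d)}}$ and a rational function that is bounded at infinity and has no pole except possibly $-1$.

Therefore $z-h=\hat\eta$ for a finite signed measure $\eta$ on $[0,\infty)$. Since $k^{(d)}(t)=O(t^{-1-\theta-d})$, this measure has all moments of order less than $d+\theta=2d-1+1/\alpha$. These include the orders $1$ and $q'$. As $|\hat k|\le1/2$, conditions (S) and (P$_d$) hold.

Here $G=1/(1-\hat k)$, so $g=\sum_{j\ge0}k^{*j}$ is a positive measure with $g\ge k$. By the Wiener–Gelfand lemma, $g\in\mathcal M_s^+$ for all $0\le s<\theta$. Since $\theta>d-1$, the transform calculation in Step 3 still gives (3) and (17). Moreover,
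$$|\tau^{j+1}g(t)|=\frac1{j!}\int_{(t,\infty)}(v-t)^j\,g(dv).$$
For $j=d-1$ and $t\ge1$, this is at least
$$c\,t^{d-1}\int_{2t}^\infty k(v)\,dv\ge c\,t^{-1/\alpha}.$$
For $j\le d-2$, the moment of $g$ of order $\theta-1/2$ shows that it is $O(t^{-1/\alpha-1/2})$.

Thus $|C(t)|\ge ct^{-1/\alpha}$ for large $t$, and $\int_0^\infty|C|^\alpha=\infty$. The variables $\int_{-N}^0C(-u)\,dZ_u$ are symmetric stable with scale tending to infinity. So the integral in (4) diverges.

Finally, let $d=1$ and $p\ge1$. Then $\alpha>1$, $C_0=2$ and $R(t)=-\frac12(1+t)^{-1/\alpha}$. Condition (T) fails, so statement (a) fails by Theorem 1. ∎

## References

1. O. E. Barndorff-Nielsen and A. Basse-O'Connor, Quasi Ornstein–Uhlenbeck processes, *Bernoulli* 17 (2011).
2. A. Basse-O'Connor, M. S. Nielsen, J. Pedersen and V. Rohde, Multivariate stochastic delay differential equations and CAR representations of CARMA processes, arXiv:1801.04091.
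3. V. Fasen-Hartmann and M. Scholz, Cointegrated continuous-time linear state space and MCARMA models, arXiv:1611.07876.
4. M. Franchi and P. Paruolo, Cointegration in functional autoregressive processes, *Econometric Theory* 36 (2020).
5. G. Gripenberg, S.-O. Londen and O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.
6. A. A. Gushchin and U. Küchler, On stationary solutions of delay differential equations driven by a Lévy process, *Stochastic Process. Appl.* 88 (2000).
7. P. Howlett, B. K. Beare, M. Franchi, J. Boland and K. Avrachenkov, The Granger–Johansen representation theorem for integrated time series on Banach space, *J. Time Series Anal.* 46 (2025).
8. S. Johansen, Estimation and hypothesis testing of cointegration vectors in Gaussian vector autoregressive models, *Econometrica* 59 (1991).
9. G. S. Jordan, O. J. Staffans and R. L. Wheeler, Local analyticity in weighted $L^1$-spaces and applications to stability problems for Volterra equations, *Trans. Amer. Math. Soc.* 274 (1982).
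10. T. Krisztin and J. Terjéki, On the rate of convergence of solutions of linear Volterra equations, *Boll. Un. Mat. Ital. B* (7) 2 (1988).
11. M. B. Marcus and J. Rosiński, $L^1$-norm of infinitely divisible random vectors and certain stochastic integrals, *Electron. Commun. Probab.* 6 (2001).
12. M. S. Nielsen, On non-stationary solutions to MSDDEs: representations and the cointegration space, arXiv:1903.02066.
13. P. C. B. Phillips and V. Solo, Asymptotics for linear processes, *Ann. Statist.* 20 (1992).
14. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
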